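\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\amp}[2][0]{\langle #2 \lvert \hat{x} \rvert #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eK}{\mathbf{K}}
\newcommand{\eE}{\mathbf{E}}

\begin{document}
\numberwithin{equation}{section}
\title{\Large\textbf{Solving for High Multiplicity Amplitudes:\\ Exact Transitions in the Quartic Double-Well}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The transitions $\amp{n}$ of a quartic oscillator are the simplest model for the growth of $1\to n$ amplitudes in $\phi^4$-theory.
For the double-well, resummed perturbation theory and Landau's semiclassical method both suggest that they are exponentially suppressed.
We derive an exact formula for all matrix elements $\amp[k]{n}$, valid at every quartic coupling $\lambda>0$ and for either sign of the mass term.
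It expresses them through one Stokes multiplier and an exact density of states, and shows that they form a Cauchy matrix up to positive row and column factors.
For the double-well we deduce the weak coupling asymptotics of $\amp{n}$ for all $n$, with prefactors and controlled errors.
This proves that $\lambda\ln\amp{n}\to F(\lambda n)<0$, where $F$ is Landau's exponent, and it resolves the region around the top of the barrier.
It also establishes the exponentiation of perturbation theory found by Jaeckel and Schenk to all orders, up to an explicit extra factor that enters at relative order $\lambda^N$ for $N$ final quanta.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:introduction}

Tree-level amplitudes for the production of $n$ scalar particles grow factorially with $n$~\cite{Cornwall,Goldberg,Brown}.
At weak coupling $\lambda$ they eventually conflict with unitarity when $\lambda n$ is sufficiently large.
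The loop corrections are expected to exponentiate in this regime~\cite{Libanov}, and the sign of the resulting exponent decides whether the growth is an artifact or a physical effect such as ``Higgsplosion''~\cite{Khoze}.

A standard testing ground for this question is quantum mechanics in the potential
\begin{equation}
	V(x)=m^2x^2+\lambda x^4\,,\qquad \lambda>0\,,
\label{eq:V}
\end{equation}
where $\amp{n}$ takes the place of the $1\to n$ amplitude.
The model has no phase space and no separated final states, so its solution does not settle the problem in field theory.
It does allow the methods used there to be compared with the true answer.

Jaeckel and Schenk computed high orders of perturbation theory for the single-well~\cite{JS1} and the double-well~\cite{JS2}.
They found evidence that
\begin{equation}
	\amp{n}\sim\exp\left(\frac{1}{\lambda}F(\lambda n)\right)
\label{eq:grail}
\end{equation}
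for $n\to\infty$ with $\lambda n$ fixed.
For the double-well they resummed the \textit{holy grail function} $F$ numerically with the method of~\cite{Serone}, and the approximants indicated $F<0$.

There is also an older, semiclassical approach based on Landau's method~\cite[\S51]{LL}, see~\cite{Voloshin,CT,DP}.
The closest work is that of Diakonov and Petrov~\cite{DP}.
They obtained the exponent for the double-well in terms of elliptic integrals, including its value of half an instanton action at the top of the barrier.
Their calculation is to exponential accuracy, has no error estimate, and by their own account fails in a narrow strip around the barrier energy.
On the rigorous side, Bachas proved upper bounds on the transitions of the anharmonic oscillator~\cite{Bachas}.
We are not aware of a formula for the amplitudes themselves at finite coupling.\footnote{Exact integral equations for the eigenfunctions are given in~\cite{HL,Ganor}, and the leading weak coupling amplitudes of the single-well were recently rederived in~\cite{DH}. Integrals of products of Mathieu functions obey identities similar in spirit to ours~\cite[\S28.28]{DLMF}.}

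In this work we prove such a formula.
For any two levels of opposite parity, any $\lambda>0$ and any real $m^2$,
\begin{equation}
	\amp[k]{n}=\frac{1}{\sqrt{\lambda\,\rho_n\rho_k}}\;\frac{\sqrt{\sigma_n\sigma_k}}{\sigma_n+\sigma_k}\,.
\label{eq:main}
\end{equation}
Here $\sigma_n=\sigma(E_n)$, where $\sigma$ is a Stokes multiplier of the Schr\"odinger equation, and $\rho_n$ is the slope of an exact level counting function.
Both are defined by Wronskians that can be estimated with error bounds.
We use this to find the asymptotics of $\amp{n}$ in the double-well for all $n$.
The exponent agrees with~\cite{DP}.
What we add to it is a proof, the prefactor, the expansion to all orders away from the barrier energy, and a uniform formula across that energy.
We also find that the exponential form of~\cite{JS2} needs a correction at fixed multiplicity.

In Section~\ref{sec:exact} we introduce the Stokes multipliers and derive~\eqref{eq:main}.
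Section~\ref{sec:grail} applies it to the double-well and compares the outcome with perturbation theory.
We conclude in Section~\ref{sec:conclusions}.
The estimates are proved in Appendices~\ref{app:zeros}--\ref{app:uniform}, and Appendix~\ref{app:tilt} extends the exact formula to arbitrary quartic potentials.

\section{Reconstructing Transitions from Stokes Multipliers}
\label{sec:exact}

We consider the equation
\begin{equation}
	-y''+V(x)\,y=E\,y
\label{eq:schr}
\end{equation}
with the potential~\eqref{eq:V}, whose minimum we call $V_{\min}$.
The levels are $E_0<E_1<\ldots$, and the $n$-th eigenfunction has parity $(-1)^n$.
We take the eigenfunctions to be real, normalized, and positive for large positive $x$.

Let us first collect what we need about solutions in the complex plane.
Define
\begin{equation}
	\theta(x)=\frac{\sqrt\lambda}{3}\,x^3+\frac{m^2}{2\sqrt\lambda}\,x\,.
\end{equation}
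By a theorem of Sibuya~\cite[Theorems 6.1 and 19.1]{Sibuya}, for each $j\in\mathbb Z/6\mathbb Z$ there is a unique solution $y_j(x,E)$ with
\begin{equation}
	y_j=\frac{e^{-(-1)^j\theta(x)}}{\lambda^{1/4}\,x}\left(1-(-1)^j\,\frac{E+m^4/(4\lambda)}{2\sqrt\lambda\,x}+\cO(x^{-2})\right)
\label{eq:sibuya}
\end{equation}
as $x\to\infty$ in closed subsectors of $\lvert\arg x-j\pi/3\rvert<\pi/2$.
The expansion continues to all orders, with coefficients polynomial in $E$, and may be differentiated.
The solution is entire in $x$ and $E$, and $y_j(0,E)$ and $y_j'(0,E)$ have order at most $3/4$ in $E$.
It decays in the \textit{sector $j$}, which is $\lvert\arg x-j\pi/3\rvert<\pi/6$.

With $W(f,g)=fg'-f'g$ we have $W(y_j,y_{j+1})=2(-1)^j$.
Hence $y_{j+1}-y_{j-1}$ is proportional to $y_j$, and this defines the Stokes multipliers,
\begin{equation}
	y_{j+1}=y_{j-1}+s_j(E)\,y_j\,.
\label{eq:stokes}
\end{equation}
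Uniqueness implies $y_{j+3}(x)=-y_j(-x)$ and $y_{-j}(x,E)=\overline{y_j(\bar x,\bar E)}$.
Writing $f^*(E)=\overline{f(\bar E)}$, we get $s_{j+3}=s_j$ and $s_{-j}=-s_j^*$.
We will work with the three entire functions
\begin{align}
	\sigma&=\tfrac{1}{2i}\,W(y_{-1},y_1)=is_0\,,\nonumber\\
	\Delta&=\tfrac12\,W(y_{-1},y_2)=-1+i\sigma s_1\,,\label{eq:three}\\
	D&=\tfrac12\,W(y_0,y_3)=1+s_1s_2\,.\nonumber
\end{align}
The zeros of $D$ are the levels $E_n$.
For real $x$ and $E$ the function $\sigma$ is real, and \eqref{eq:stokes} with $j=0$ reads
\begin{equation}
	\Im y_1=-\tfrac12\,\sigma\,y_0\,.
\label{eq:imy}
\end{equation}
In Appendix~\ref{app:zeros} we show that
\begin{equation}
	\sigma(E)=\sigma(V_{\min})\prod_l\left(1+\frac{E-V_{\min}}{z_l}\right),\qquad \sigma(V_{\min})>0\,,\quad z_l>0\,.
\label{eq:product}
\end{equation}
In particular, all the numbers $\sigma_n=\sigma(E_n)$ are positive.

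The three functions are not independent.\footnote{The relations~\eqref{eq:relations} and the quantization condition~\eqref{eq:quant} are versions of well-known results~\cite{Sibuya,Voros,DDP,DDT}. We derive them in the form and normalization needed here.}
Evaluating $W(y_0,y_4)=W(y_0,y_{-2})$ with~\eqref{eq:stokes} gives $s_1+s_2+s_0D=0$.
Since $\Delta^*=-1+i\sigma s_2$, it follows that
\begin{equation}
	\Delta+\Delta^*=-2-\sigma^2D\,,\qquad \Delta\Delta^*=1+\sigma^2\,.
\label{eq:relations}
\end{equation}
For real $E$ we can therefore write $\Delta=\sqrt{1+\sigma^2}\,e^{i\Phi}$ with a smooth phase $\Phi$.
We also set
\begin{equation}
	\Phi_\pm=\Phi\pm\arctan\sigma\,,\qquad \rho_n=\frac1\pi\,\Phi_{(-1)^n}'(E_n)\,.
\label{eq:rho}
\end{equation}

These quantities determine the spectrum and the norms of the states.
Equation~\eqref{eq:stokes} gives $y_3=s_2y_0+Dy_1$, while at an eigenvalue $y_3=-(-1)^ny_0$.
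Thus
\begin{equation}
	\tau_n\equiv s_1(E_n)=(-1)^n\,,\qquad s_2(E_n)=-1/\tau_n\,,\qquad \Delta(E_n)=-1+i\tau_n\sigma_n\,.
\label{eq:tau}
\end{equation}
Differentiating~\eqref{eq:schr} in $E$ shows that $\partial_xW(\partial_Ey_0,y_3)=y_0y_3=-\partial_xW(y_0,\partial_Ey_3)$.
At $E=E_n$ the first Wronskian vanishes at $+\infty$ and the second at $-\infty$.
Integration gives $2D'(E_n)=\tau_n\int y_0^2\,dx$.
On the other hand, the derivative of the first relation in~\eqref{eq:relations} at $E_n$ is
\begin{equation}
	-\tfrac12\sigma^2D'=\Re\Delta'=-\frac{\sigma\sigma'}{1+\sigma^2}-\tau_n\sigma\Phi'\,.
\end{equation}
Combining the two, we find
\begin{equation}
	\int_{\mathbb R}y_0(x,E_n)^2\,dx=2\tau_nD'(E_n)=\frac{4\pi\rho_n}{\sigma_n}\,,
\label{eq:norm}
\end{equation}
and in particular $\rho_n>0$.

For $E\ge V_{\min}$, the function $\Phi_\pm$ is an odd multiple of $\pi$ exactly when $s_1=\pm1$.
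As $D=1-\lvert s_1\rvert^2$, this happens exactly at the levels of parity $\pm$.
The slope is positive at each of them, so successive odd multiples of $\pi$ are each crossed once.
We fix the branch of $\Phi$ by $\Phi_+(E_0)=\pi$.
Then $0<\Phi_-(E_0)<\pi$, and therefore
\begin{equation}
	\Phi_+(E_{2N})=\Phi_-(E_{2N+1})=(2N+1)\pi\,,\qquad \lvert\Phi_+(V_{\min})\rvert<\pi\,.
\label{eq:quant}
\end{equation}
In this sense $\rho_n$ is an exact density of states.

\bigskip
We now come to the main step.
Landau's idea is to split a wave function into running waves and to move the integration contour into the complex plane.
For a quartic potential this can be done without any approximation.
Take $n\ne k$, write $y_j=y_j(x,E_n)$ and $\tilde y_j=y_j(x,E_k)$, and define the entire function
\begin{equation}
	G(x)=\tau_k\,y_0\tilde y_1-\tau_n\,y_1\tilde y_0\,.
\end{equation}
By~\eqref{eq:stokes} and~\eqref{eq:tau} we have $y_0=y_2-\tau_ny_1$ and $y_1=y_3+y_2/\tau_n$, and likewise for $\tilde y_j$.
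Substituting these, the terms $y_1\tilde y_1$ and $y_2\tilde y_2$ cancel,
\begin{equation}
	G=\tau_k\,y_2\tilde y_1-\tau_n\,y_1\tilde y_2=\tau_k\,y_2\tilde y_3-\tau_n\,y_3\tilde y_2\,.
\end{equation}
We use the three expressions for $G$ on $\arg x\in[0,\frac\pi3]$, $[\frac\pi3,\frac{2\pi}3]$ and $[\frac{2\pi}3,\pi]$, respectively.
In each case~\eqref{eq:sibuya} applies to every factor and the exponentials drop out.
Hence, in the whole closed upper half-plane,
\begin{equation}
	G(x)=\frac{1}{\sqrt\lambda\,x^2}\left(\tau_k-\tau_n+(\tau_k+\tau_n)\frac{E_k-E_n}{2\sqrt\lambda\,x}+\cO(x^{-2})\right).
\label{eq:Gasym}
\end{equation}
A function with this decay is the Cauchy integral of its imaginary part on the real line.
By~\eqref{eq:imy} that imaginary part is $-\frac12(\tau_k\sigma_k-\tau_n\sigma_n)\,y_0\tilde y_0$.
We obtain
\begin{equation}
	G(z)=\frac{\tau_k\sigma_k-\tau_n\sigma_n}{2\pi}\int_{\mathbb R}\frac{y_0(x)\,\tilde y_0(x)}{z-x}\,dx\,,\qquad \Im z>0\,.
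\label{eq:cauchy}
\end{equation}
The prefactor is nonzero, because the two displayed terms in~\eqref{eq:Gasym} cannot both vanish.

It remains to expand~\eqref{eq:cauchy} for $z\to i\infty$ and compare with~\eqref{eq:Gasym}.
The coefficient of $z^{-2}$ gives
\begin{equation}
	\int_{\mathbb R}x\,y_0\tilde y_0\,dx=\frac{2\pi}{\sqrt\lambda}\,\frac{\tau_k-\tau_n}{\tau_k\sigma_k-\tau_n\sigma_n}\,.
\label{eq:unnormalized}
\end{equation}
Dividing by the norms~\eqref{eq:norm} proves~\eqref{eq:main}.
Together with the coefficient of $z^{-3}$, the result is
\begin{align}
	\amp[k]{n}&=\frac{1}{\sqrt{\lambda\rho_n\rho_k}}\,\frac{\sqrt{\sigma_n\sigma_k}}{\sigma_n+\sigma_k}&&(n-k\ \text{odd})\,,\label{eq:x1}\\
	\langle n\lvert\hat x^2\rvert k\rangle&=\frac{E_n-E_k}{2\lambda\sqrt{\rho_n\rho_k}}\,\frac{\sqrt{\sigma_n\sigma_k}}{\sigma_n-\sigma_k}&&(n-k\ \text{even},\ n\neq k)\,.\label{eq:x2}
\end{align}
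The higher coefficients give the off-diagonal elements of every power of $\hat x$ in the same way.
They differ from~\eqref{eq:x1} or~\eqref{eq:x2} only by polynomials in $E_n$ and $E_k$.

Some consequences hold at every coupling.
No transition allowed by parity vanishes.
Since $\sigma_0\ne\sigma_2$, the product~\eqref{eq:product} is not empty and the $\sigma_n$ are strictly increasing.
Cauchy's determinant formula then shows that every minor of the matrix $\amp[2k]{2n+1}$ is positive.
Finally, for odd $n$ the vacuum transition lies between $\frac12$ and $1$ times $\sqrt{\sigma_0/(\lambda\rho_0\rho_n\sigma_n)}$.
Its decay at high multiplicity is thus governed by the growth of a single function of the energy.

\section{The Holy Grail Function of the Double-Well}
\label{sec:grail}

From now on we set $m^2=-1$, as in~\cite{JS2}.
Only odd levels $n=2N+1$ contribute to $\amp{n}$.
Below the barrier, $N$ is the number of quanta in one well, which is the label used in perturbation theory around a minimum.

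In the variables
\begin{equation}
	q=\sqrt\lambda\,x\,,\qquad w=\lambda E+\tfrac14\,,\qquad U(q)=\left(q^2-\tfrac12\right)^2
\end{equation}
the equation becomes $\lambda^2\partial_q^2y=(U-w)\,y$.
The minima are at $w=0$, the top of the barrier is at $w=\frac14$, and the turning points obey $q_\pm^2=\frac12\pm\sqrt w$.
We need the instanton action $S=\sqrt2/3$ and the two classical actions
\begin{align}
	a(w)&=\frac1\pi\int_{U<w}\sqrt{w-U(q)}\;dq\,,\label{eq:a}\\
	b(w)&=-S+\int_0^\infty\left(\sqrt{t^2+w}-t\right)\Re\left(\tfrac12+it\right)^{-1/2}dt\,.\label{eq:b}
\end{align}
Appendix~\ref{app:wkb} shows that $\Phi\approx\pi a/\lambda$ and $\ln\sigma\approx b/\lambda$.
In view of~\eqref{eq:x1} we define $F$ by
\begin{equation}
	\epsilon=a(w)\,,\qquad F(\epsilon)=-\tfrac12\left(S+b(w)\right).
\label{eq:F}
\end{equation}
The function $a$ increases from $0$ to $\infty$, and the integrand in~\eqref{eq:b} is positive and increasing in $w$.
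So $F$ is negative and strictly decreasing for all $\epsilon>0$.

Let $\eK$ and $\eE$ be the complete elliptic integrals as functions of the parameter, and let $\kappa=q_-^2/q_+^2$.
Then, as shown in Appendix~\ref{app:wkb},
\begin{equation}
	F=-\frac{\sqrt2}{6}+\frac{q_+}{3}\left[\eE(\kappa)-2\sqrt w\,\eK(\kappa)\right],\qquad
	\frac{dF}{d\epsilon}=-\frac\pi2\,\frac{\eK(1-p)}{\eK(p)}\,,
\label{eq:Felliptic}
\end{equation}
where $p=1-\kappa$ below the barrier and $p=1/(1-\kappa)$ above it.
This is the exponent of~\cite{DP} in our variables.
The top of the barrier corresponds to
\begin{equation}
	\epsilon_c=a(\tfrac14)=\frac{2}{3\pi}\,,\qquad F(\epsilon_c)=-\frac S2\,.
\end{equation}
For $\epsilon\to\infty$ we have $p\to\frac12$ and $F\sim-\pi\epsilon/2$, in agreement with~\cite{CT}.

We can now state the asymptotics for $\lambda\to0$.
We fix a sufficiently small $\eta>0$ and distinguish three ranges, which together contain every odd $n$.
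The errors are uniform in $n$ within each range.
The proofs are in Appendix~\ref{app:uniform}.

\paragraph{Below the barrier}
For $\lambda n\le\epsilon_c-\eta$ and any $J\ge1$,
\begin{equation}
	\amp{n}=\frac{\mathcal A_N^{\mathrm{tree}}}{1+\sigma_0/\sigma_n}\,\exp\left(\sum_{j=0}^{J}\lambda^{j-1}f_j(\lambda N)+\cO(\lambda^J)\right),
\label{eq:below}
\end{equation}
where
\begin{equation}
	\mathcal A_N^{\mathrm{tree}}=\sqrt{\frac{2\,N!}{\lambda}}\left(\frac{\lambda}{4\sqrt2}\right)^{N/2}
\end{equation}
is the tree-level amplitude of~\cite{JS2}.
Each $f_j$ is analytic on $[0,\epsilon_c/2)$, including the origin.
With $w$ defined by $a(w)=2u$, the first two are
\begin{equation}
	f_0(u)=F(2u)-\frac u2\left(\ln\frac{u}{4\sqrt2}-1\right),\qquad
	f_1(u)=\frac12f_0'(u)-\frac12\ln\left(\sqrt2\,a'(w)\right).
\label{eq:f01}
\end{equation}
The ratio $\sigma_0/\sigma_n$ is exponentially small if $\lambda N$ stays away from zero.
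At fixed $N$ it is
\begin{equation}
	\frac{\sigma_0}{\sigma_n}=N!\left(\frac{\lambda}{4\sqrt2}\right)^N\left(1+\cO(\lambda)\right).
\label{eq:ratio}
\end{equation}

\paragraph{Above the barrier}
For $\lambda n\ge\epsilon_c+\eta$, with no upper limit on $n$,
\begin{equation}
	\amp{n}=\frac{2^{9/8}\pi^{1/4}}{\lambda^{3/4}\sqrt{a'(w)}}\,\exp\left(\frac1\lambda F\left(\lambda n+\tfrac\lambda2\right)\right)\left(1+\cO(\lambda)\right),
\label{eq:above}
\end{equation}
where $a(w)=\lambda(n+\frac12)$.
For bounded $\lambda n$ the last factor has a complete asymptotic expansion in powers of $\lambda$.

\paragraph{Near the top of the barrier}
For $\lvert\lambda n-\epsilon_c\rvert\le\eta$ we put $\mu=b(w)/(\pi\lambda)$ and\footnote{The $\Gamma$-function phase is familiar from uniform quantization rules for the levels, see e.g.~\cite{Connor}.}
\begin{equation}
	\cN(w)=\frac{a(w)}{\lambda}+\frac1\pi\left[\mu\ln\lvert\mu\rvert-\mu-\Im\ln\Gamma\left(\tfrac12+i\mu\right)-\arctan e^{\pi\mu}\right].
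\label{eq:N}
\end{equation}
This function is smooth and increasing near $w=\frac14$.
If $\hat w$ is the solution of $\cN(\hat w)=n$ there, then
\begin{equation}
	\amp{n}=\frac{2^{9/8}\pi^{1/4}}{\lambda^{3/4}\sqrt{\lambda\,\cN'(\hat w)}}\,\exp\left(-\frac{S+b(\hat w)}{2\lambda}\right)\left(1+\cO(\lambda)\right).
\label{eq:top}
\end{equation}
For the levels closest to the top, $n=\epsilon_c/\lambda+\cO(1)$, this becomes
\begin{equation}
	\amp{n}=\frac{2^{13/8}\pi^{3/4}}{\lambda^{3/4}\sqrt{\ln(1/\lambda)}}\;e^{-S/(2\lambda)}\left(1+\cO\left(\frac{1}{\ln(1/\lambda)}\right)\right).
\label{eq:dip}
\end{equation}
The prefactor is thus reduced by the square root of a logarithm at the barrier energy.

\bigskip
The square bracket in~\eqref{eq:N} is bounded, so $a(\hat w)=\lambda n+\cO(\lambda)$.
The three formulas therefore imply
\begin{equation}
	\lim_{\lambda\to0,\ \lambda n\to\epsilon}\lambda\ln\amp{n}=F(\epsilon)<0\qquad\text{for every }\epsilon>0\,,
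\end{equation}
with $n$ odd.
This proves the main conclusion of~\cite{JS2}.

Let us compare~\eqref{eq:below} with perturbation theory in more detail.
For small $w$ the elliptic integrals give
\begin{align}
	a&=\frac{w}{\sqrt2}\left(1+\frac38w+\frac{35}{64}w^2+\ldots\right),\label{eq:asmall}\\
	\frac{dF}{d\epsilon}&=\frac14\left(\ln\frac{w}{16}+\frac52w+\frac{269}{64}w^2+\ldots\right).
\end{align}
Eliminating $w$, we find\footnote{The corresponding coefficients printed in~\cite{JS2}, $17/32$ and $125/(64\sqrt2)$, are both smaller by a factor $2\sqrt2$. The sum rule below confirms our normalization.}
\begin{equation}
	f_0(u)=\frac{17\sqrt2}{16}\,u^2+\frac{125}{32}\,u^3+\cO(u^4)\,.
\label{eq:f0}
\end{equation}
The positive signs in this series were seen in~\cite{JS2} as a possible obstacle to Borel summation.
In fact the series converges, since $f_0$ is analytic at the origin.
Its radius of convergence is at most $\epsilon_c/2=1/(3\pi)$, because $dF/d\epsilon$ vanishes like an inverse logarithm at $\epsilon_c$.
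The barrier thus produces a singularity of $F$ long before the tree-level exponent changes sign.

Since $\lambda^jf_j(\lambda N)=N^{-j}(\lambda N)^jf_j(\lambda N)$, the exponent in~\eqref{eq:below} is precisely the $1/N$-expansion proposed in~\cite{JS2}, now established to all orders.
Expanding it at fixed $N$ gives coefficients that are polynomials in $N$.
However, \eqref{eq:below} also contains the factor $(1+\sigma_0/\sigma_n)^{-1}$.
By~\eqref{eq:ratio}, the polynomial is the true coefficient of $\lambda^l$ in $\amp{n}/\mathcal A^{\mathrm{tree}}_N$ for all $N>l$.
For $N=l\ge1$ it is too large by $l!\,(4\sqrt2)^{-l}$.
The exponential alone therefore does not reproduce the whole series at fixed $N$.

This can be tested at first order.
For $N\ge1$, Eqs.~\eqref{eq:sigman} and~\eqref{eq:rhon} below give
\begin{equation}
	\frac{\amp{2N+1}}{\mathcal A_N^{\mathrm{tree}}}=1+\frac{\sqrt2\,\lambda}{16}\Big[(N+1)(17N-12)-2\,\delta_{N,1}\Big]+\cO(\lambda^2)\,.
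\end{equation}
Consider the sum rule $\sum_n(E_n-E_0)\amp{n}^2=1$.
From~\eqref{eq:asmall} we have $E_3-E_0=2\sqrt2-6\lambda$ and $E_5-E_0=4\sqrt2$ to the required accuracy.
The levels $n=3$ and $n=5$ then contribute $1-\lambda/\sqrt2$ and $\lambda/\sqrt2$, and no other level contributes at this order.
The sum rule is satisfied, and it would fail without the term $\delta_{N,1}$.

\section{Conclusions}
\label{sec:conclusions}

The growth of high multiplicity amplitudes is usually studied by resummation or by semiclassical approximation.
In the quantum mechanical model neither is necessary.
All transitions of the quartic oscillator are given by~\eqref{eq:main}, at any coupling and for both signs of the mass term.
The reason is that the product of two eigenfunctions is the imaginary part of an explicit function which decays in the upper half-plane.

For the double-well this yields $\amp{n}$ with controlled errors for all $n$ at weak coupling.
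The holy grail function exists, equals Landau's exponent and is negative for all $\lambda n>0$.
Below the barrier perturbation theory exponentiates to all orders, up to the factor $(1+\sigma_0/\sigma_n)^{-1}$.
At the barrier energy the suppression is half an instanton action, with the prefactor~\eqref{eq:dip}.

Our derivation relies on an ordinary differential equation with a quartic potential, and we make no claim about field theory.
It would be interesting to see whether the semiclassical methods used there can reproduce the prefactors found here, and whether the Cauchy structure has a counterpart for potentials of higher degree.

\appendix

\section{Zeros of the Stokes Multiplier}
\label{app:zeros}

Here we prove~\eqref{eq:product} and locate the zeros of $\Delta$.
We write $\omega=e^{i\pi/3}$.
The zeros of $\sigma$ are, up to a sign, the levels of an inverted quartic oscillator with complex boundary conditions, whose reality is known~\cite{BG}.
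For completeness we give direct arguments, using the flux picture of~\cite{ABB} and a contour of the type used in~\cite{JM}.

\paragraph{The zeros of $\sigma$ are real}
If $\sigma(E)=0$, then $y_1=y_{-1}$, and~\eqref{eq:sibuya} describes $Y(t)=y_1(it)$ at both ends of the real $t$-axis.
Since $\theta(it)$ is imaginary, it gives $\Im(\bar YY')\to-1$ for $t\to\pm\infty$.
As $V(it)$ is real, we also have $\partial_t\Im(\bar YY')=\lvert Y\rvert^2\Im E$.
Integrating over $t$ shows that $\Im E=0$.

\paragraph{Positivity for $E\ge V_{\min}$}
For real $E$ we have $\sigma=\Im(\bar y_1y_1')$ at $x=0$.
Set $Y(t)=y_1(\omega t)$, multiply its differential equation by $\bar Y$ and integrate over $t>0$.
The mass term carries the real factor $\omega^3$ and drops out of the imaginary part, leaving
\begin{equation}
	\sigma(E)=\frac{\sqrt3}{2}\int_0^\infty\left(\lvert Y'\rvert^2+(\lambda t^4+E)\lvert Y\rvert^2\right)dt\,.
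\end{equation}
So $\sigma>0$ for $E\ge0$, which suffices if $m^2\ge0$.

For $m^2<0$, suppose that $\sigma(E)=0$ for some $E\ge V_{\min}$.
Then $y_1$ decays at both ends of the hyperbola $x=\sqrt{-m^2/(2\lambda)+it}$, $t\in\mathbb R$.
Integrating $d(\bar y_1y_1')$ along it gives
\begin{equation}
	\int\lvert y_1'\rvert^2\,d\bar x+\int(V-E)\lvert y_1\rvert^2\,dx=0\,.
\end{equation}
On this curve $\Im\,dx>0$ and $V-E=-\lambda t^2-(E-V_{\min})\le0$.
Both terms have negative imaginary part, which is a contradiction.
By continuity $\sigma>0$ on $[V_{\min},\infty)$.
As $\sigma$ has order less than one, Hadamard's factorization theorem now gives~\eqref{eq:product}.

\paragraph{The zeros of $\Delta$ for $m^2<0$}
If $\Delta(E)=0$, then $Y(t)=y_2(\omega^2t)$ decays for $t\to\pm\infty$, and
\begin{equation}
	E\int\lvert Y\rvert^2dt=\omega^2\int\left(\lvert Y'\rvert^2+\lambda t^4\lvert Y\rvert^2\right)dt+\lvert m^2\rvert\,\omega\int t^2\lvert Y\rvert^2dt\,.
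\end{equation}
Hence $\Im E>0$.
So $\ln\Delta$ is holomorphic on the closed lower half-plane, and we choose its imaginary part to be $\Phi$ on the real axis.

\section{WKB Approximation along Complex Paths}
\label{app:wkb}

We now take $m^2=-1$ and regard $\sigma$, $\Delta$ and $D$ as functions of $w$.
Let $Q=U-w$ and $\vartheta(q)=q^3/3-q/2$, so that $\theta=\vartheta/\lambda$.

Suppose a path $\gamma$ runs from infinity in sector $j$ to infinity in sector $k$.
Suppose also that $Q\ne0$ on $\gamma$ and that a continuous branch $P=\sqrt Q$ obeys $\Re(P\,dq)>0$.
Put
\begin{equation}
	\mathcal V=\int_\gamma\left(\frac{\lvert Q''\rvert}{\lvert Q\rvert^{3/2}}+\frac{\lvert Q'\rvert^2}{\lvert Q\rvert^{5/2}}\right)\lvert dq\rvert\,,\qquad \xi=\int^qP\,dq\,.
\end{equation}
We use the Liouville--Green theorem~\cite[Ch.~6, Theorem 11.1]{Olver}.
If $y$ decays at one end of $\gamma$ and $\lambda\mathcal V\le1$, then along $\gamma$ the function $P^{1/2}y$ and its $\xi$-derivative equal those of a fixed multiple of $e^{\pm\xi/\lambda}$, with relative error $\cO(\lambda\mathcal V)$.
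The error tends to zero at that end.
Normalizing with~\eqref{eq:sibuya}, the Wronskian with respect to $x$ is
\begin{equation}
	W(y_j,y_k)=-2\zeta_j\zeta_k\,e^{I/\lambda}\left(1+\cO(\lambda\mathcal V)\right).
\label{eq:wkb}
\end{equation}
Here $\zeta_j$ and $\zeta_k$ are the limits of $P^{1/2}/q$ at the two ends, and
\begin{equation}
	I=\lim\left[\int_{q_j}^{q_k}P\,dq-(-1)^j\vartheta(q_j)-(-1)^k\vartheta(q_k)\right],
\end{equation}
where $q_j$ and $q_k$ tend to those ends.

The higher-order version of the theorem~\cite[Ch.~10, Theorem 3.1]{Olver} applies when the successive WKB coefficients have finite variation along $\gamma$.
This holds on the paths below, since for polynomial $Q$ their $\xi$-derivatives are $\cO(\xi^{-2})$ at infinity.
It shows that the last factor in~\eqref{eq:wkb} has a complete asymptotic expansion in powers of $\lambda$.
The coefficients are analytic in $w$, and the expansion is uniform on compact subsets of the regions given below.
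In their interiors it may be differentiated in $w$, by Cauchy's formula.

\paragraph{The function $\sigma$}
Let $\Re w\ge0$ and $w\ne0$.
We take the path $q=\sqrt{1/2+it}$ from sector $-1$ to sector $1$, with $P=-i\sqrt{t^2+w}$.
Then $P\,dq=\sqrt{t^2+w}\,dt/(2q)$ has positive real part, and $\zeta_{-1}=1$, $\zeta_1=-i$.
We have $\lvert Q\rvert\ge(t^2+\lvert w\rvert)/\sqrt2$, $\lvert Q'\rvert=4\lvert qt\rvert$ and $\lvert Q''\rvert\le16\lvert q\rvert^2$.
So $\mathcal V$ is bounded by a constant times $\int(1+\lvert t\rvert^{1/2})(t^2+\lvert w\rvert)^{-3/2}dt$.
Splitting $I$ at $t=0$ and using $\vartheta'=it$ and $2\vartheta(1/\sqrt2)=-S$, we find $I=b(w)$.
Thus, whenever the error term is small,
\begin{equation}
	\ln\sigma=\frac{b(w)}{\lambda}+\cO\left(\lambda\lvert w\rvert^{-1}+\lambda\lvert w\rvert^{-3/4}\right).
\label{eq:sigmawkb}
\end{equation}

For $w>0$ we can wrap the path in $b'=-\frac12\int_\gamma dq/P$ around $[q_+,\infty)$.
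This gives
\begin{equation}
	b'(w)=\int_{q_+}^\infty\frac{dq}{\sqrt{U-w}}=\frac{\eK(\kappa)}{q_+}\,.
\end{equation}
For $w<\frac14$ the function $-\int_{-q_-}^{q_-}\sqrt{U-w}\,dq$ has the same derivative, and it also equals $-S$ at $w=0$.
Evaluating it gives $b=-\frac23q_+[\eE(\kappa)-2\sqrt w\,\eK(\kappa)]$, which extends to all $w>0$ by analyticity.
In particular $b(\frac14)=0$ and $b'(\frac14)=\pi/2$.
From~\eqref{eq:a} we get $a'=\eK(p)/(\pi q_+)$ below the barrier and $a'=\sqrt p\,\eK(p)/(\pi q_+)$ above it.
In the latter case $\eK(\kappa)=\sqrt p\,\eK(1-p)$.
This proves~\eqref{eq:Felliptic}.

\paragraph{The function $\Delta$}
Let $\delta=w-\frac14\ne0$ with $-7\pi/6\le\arg\delta\le\pi/6$.
We take the line $q=\omega^2t$ from sector $-1$ to sector $2$.
On it $P\,dq=\sqrt R\,dt$, where
\begin{equation}
	R=t^4+\omega^{-1}t^2+\omega\delta\,.
\end{equation}
The three terms lie in a sector of opening at most $5\pi/6$ that avoids the negative axis.
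Hence $\Re\sqrt R>0$, and $\lvert R\rvert$ is comparable to $t^4+t^2+\lvert\delta\rvert$.
So $\mathcal V$ is bounded by a constant times $\int(1+t^2)(t^4+t^2+\lvert\delta\rvert)^{-3/2}dt$.
With $\zeta_{-1}=1$ and $\zeta_2=-1$ we obtain
\begin{equation}
	\ln\Delta=\frac{I_\Delta(w)}{\lambda}+\cO\left(\lambda\lvert\delta\rvert^{-1}+\lambda\lvert\delta\rvert^{-3/4}\right),\qquad I_\Delta=\int_\gamma(P-\vartheta')\,dq\,.
\label{eq:Deltawkb}
\end{equation}
The branch of the logarithm can be checked at $w=0$.
There $P=\vartheta'$, so $I_\Delta=0$.
Moreover $\sigma(0)\le\sigma(\frac18)$ is exponentially small, so the inequality in~\eqref{eq:quant} excludes a nonzero multiple of $2\pi i$.

For real $w>0$ we close $\gamma$ through the half-plane on its right, where $P-\vartheta'=\cO(q^{-2})$.
This gives a clockwise loop around $q_+$ and $q_-$, with $q_-=i\lvert q_-\rvert$ if $w>\frac14$.
We join these points along the coordinate axes.
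On the upper side of the real segment $P=i\sqrt{w-U}$, and an imaginary segment contributes only a real number.
Therefore
\begin{equation}
	\Im I_\Delta=\pi a(w)\quad(w>0,\ w\neq\tfrac14)\,,\qquad I_\Delta=i\pi a(w)\quad(0<w<\tfrac14)\,.
\label{eq:IDelta}
\end{equation}
The second equation continues $a$ analytically to a neighborhood of $w=0$, and $a'(0)=1/\sqrt2$.

\paragraph{The function $D$}
For $\Re w\le0$ and $w\ne0$ we use the real axis, with $\zeta_3=-1$ and $\zeta_0=1$.
Locally uniformly in $w$ we get
\begin{equation}
	\ln(-D)=\frac{I_D(w)}{\lambda}+\cO(\lambda)\,,\qquad I_D=\int_{\mathbb R}\left(\sqrt{U-w}-\vartheta'\right)dq\,.
\label{eq:Dwkb}
\end{equation}
By dominated convergence, $I_D\to\int(\lvert\vartheta'\rvert-\vartheta')\,dq=2S$ as $w\to0$.

\section{Uniform Approximation in the Three Energy Ranges}
\label{app:uniform}

The estimates~\eqref{eq:sigmawkb} and~\eqref{eq:Deltawkb} fail at $w=0$ and $w=\frac14$, respectively.
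In both cases we remove a $\Gamma$-function and are left with a function that is holomorphic in a fixed disc.
Its behavior inside then follows from the WKB estimates on the boundary.
Throughout, $r$ is a small fixed radius and $\lambda$ is sufficiently small.
Recall that each value in~\eqref{eq:quant} is attained only once, so any solution we find is the required level.

\paragraph{Below the barrier}
For $\lvert w\rvert\le2r$, and in a neighborhood of any compact part of $(0,\frac14)$, define
\begin{equation}
	\nu=\frac{\ln\Delta-\ln\Delta^*}{4\pi i}\,.
\end{equation}
This equals $\Phi/(2\pi)$ for real $w$.
By~\eqref{eq:Deltawkb} and~\eqref{eq:IDelta} we have $\lambda\nu=a(w)/2+\cO(\lambda^2)$, with a complete expansion.
Thus $\nu$ is univalent for $\lvert w\rvert\le3r/2$, and there it is real only for real $w$.
By~\eqref{eq:product} we have $\lvert\sigma(w)\rvert\le\sigma(\lvert w\rvert)$.
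So $\sigma$ and its derivative are exponentially small in the whole region considered, and $\Delta=e^{2\pi i\nu}\sqrt{1+\sigma^2}$.

We claim that, for $\lvert w\rvert\le3r/2$, the zeros of $\sigma$ are simple and coincide with the poles of $\Gamma(\nu+\frac12)$.
At a zero of $\sigma$ we have $w<0$ and $\Delta=-1$.
Since $\nu(0)=\cO(\lambda)$, the value of $\nu$ is then a negative half-integer.
The zero is simple because $\Delta=-1+i\sigma s_1$ and $\Delta'\ne0$.
Conversely, if $\nu$ is a negative half-integer, then $w<0$ and~\eqref{eq:relations} gives $\sigma^2D=2(\sqrt{1+\sigma^2}-1)\ge0$.
But $D<0$ below $E_0$, since $D'(E_0)>0$ by~\eqref{eq:norm}.
Hence $\sigma=0$, which proves the claim.

It follows that
\begin{equation}
	g(w)=\ln\frac{\sigma\,\Gamma(\nu+\frac12)\,\lambda^\nu}{\sqrt{2\pi}}
\end{equation}
is holomorphic in this disc, and we take it to be real on the real axis.
On the right half of the circle $\lvert w\rvert=r$, Stirling's formula gives
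\begin{equation}
	\Re g=\Re\left[\ln\sigma+\nu\ln(\lambda\nu)-\nu\right]+\cO(\lambda)\,.
\label{eq:gright}
\end{equation}
For the left half we rewrite~\eqref{eq:relations} as
\begin{equation}
	\sigma^2\left(D+\frac{2\cos2\pi\nu}{1+\sqrt{1+\sigma^2}}\right)=-4\cos^2\pi\nu\,.
\end{equation}
By~\eqref{eq:Dwkb} we have $\lvert D\rvert\ge e^{S/\lambda}$ there, while $\ln\lvert\cos2\pi\nu\rvert$ is at most a constant times $r/\lambda$.
The second term in the bracket is therefore exponentially negligible for small $r$.
Using $\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)=\pi/\cos\pi\nu$ and Stirling's formula, we find
\begin{equation}
	\Re g=\Re\left[-\tfrac12\ln(-D)+\nu\ln(-\lambda\nu)-\nu\right]+\cO(\lambda)\,.
\end{equation}
The remainders in both formulas have complete expansions.

So on the whole circle $\Re g$ has a uniform expansion in $\lambda^{-1},\lambda,\lambda^2,\ldots$ with bounded coefficients.
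Schwarz's integral formula shows that $g$ has such an expansion inside the disc, with holomorphic coefficients.
For fixed $0<w<\frac14$ the computation~\eqref{eq:gright} applies directly.
It continues the coefficients analytically along $[0,\frac14)$.
With $u=a(w)/2$, it also identifies the leading one as
\begin{equation}
	b(w)+u\ln u-u=-S+u\ln(4\sqrt2)-2f_0(u)\,.
\end{equation}
In particular $f_0$ is analytic at $u=0$.

We now use $\lambda\nu$ as the variable instead of $w$.
For $n=2N$ or $n=2N+1$, the condition~\eqref{eq:quant} gives $\nu(w_n)=N+\frac12$ up to exponentially small terms, where $w_n=\lambda E_n+\frac14$.
Setting $u_N=\lambda(N+\frac12)$, we obtain uniformly for $\lambda n\le\epsilon_c-\eta$
\begin{align}
	\sigma_n&=\frac{\sqrt{2\pi}}{N!}\left(\frac{4\sqrt2}{\lambda}\right)^{N+\frac12}\exp\left(-\frac{S+2f_0(u_N)}{\lambda}+\lambda\,h(u_N,\lambda)\right),\label{eq:sigman}\\
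	\rho_n&=a'\left(a^{-1}(2u_N)\right)+\lambda^2\,\tilde h(u_N,\lambda)\,.\label{eq:rhon}
\end{align}
Here $h$ and $\tilde h$ stand for complete asymptotic series in nonnegative powers of $\lambda$, with coefficients analytic on $[0,\epsilon_c/2)$.
Inserting these into~\eqref{eq:x1} and Taylor expanding around $\lambda N$ gives~\eqref{eq:below}, \eqref{eq:f01} and~\eqref{eq:ratio}.

For the ground state we have in particular\footnote{By~\eqref{eq:quant}, $E_1-E_0\sim2\sigma_0/(\pi\rho_0)=2^{13/4}(\pi\lambda)^{-1/2}e^{-S/\lambda}$. This is the known tunnel splitting~\cite{Harrell}, which provides a check on the constant.}
\begin{equation}
	\frac{\sigma_0}{\rho_0}=2^{9/4}\sqrt{\frac\pi\lambda}\;e^{-S/\lambda}\left(1+\cO(\lambda)\right).
\label{eq:ground}
\end{equation}
In the other two ranges $\sigma_0/\sigma_n$ is exponentially small, so~\eqref{eq:x1} becomes
\begin{equation}
	\amp{n}^2=\frac{2^{9/4}\sqrt\pi}{\lambda^{3/2}}\,\frac{e^{-S/\lambda}}{\rho_n\sigma_n}\left(1+\cO(\lambda)\right).
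\label{eq:reduced}
\end{equation}

\paragraph{Above the barrier}
Let $w-\frac14$ be bounded below by a positive constant.
Then $a'$ and $b'$ are comparable to $w^{-1/4}$, and $b$ is comparable to $w^{3/4}$.
By~\eqref{eq:sigmawkb}, $\arctan\sigma$ equals $\pi/2$ up to exponentially small terms, also after differentiation.
Equation~\eqref{eq:Deltawkb} and Cauchy's estimate on discs of radius proportional to $w$ give
\begin{equation}
	\Phi_-=\frac{\pi a}{\lambda}-\frac\pi2+\cO(\lambda)\,,\qquad \partial_w\Phi_-=\frac{\pi a'}{\lambda}\left(1+\cO(\lambda^2)\right).
\end{equation}
Thus $a(w_n)=\lambda(n+\frac12)+\cO(\lambda^2)$ and $\rho_n=a'(w_n)(1+\cO(\lambda^2))$.
Both $dF/d\epsilon$ and $d\ln a'/d\epsilon$ are bounded in this range.
Hence~\eqref{eq:reduced} gives~\eqref{eq:above}.
For bounded $w$ all the ingredients have complete expansions.

\paragraph{Near the top of the barrier}
For $\lvert\delta\rvert\le2r$ let $\tilde\mu=\pi^{-1}\ln\sigma$, so that $\tilde\mu=\mu+\cO(\lambda)$.
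By~\eqref{eq:product}, $\Im\tilde\mu\le0$ in the lower half-plane.
We can therefore define a holomorphic function $\Theta$ on the closed lower half of the disc $\lvert\delta\rvert\le r$ by
\begin{equation}
	i\Theta=\ln\Delta+\ln\frac{\Gamma(\frac12+i\tilde\mu)}{\sqrt{2\pi}}-\frac\pi2\tilde\mu+i\tilde\mu\ln\lambda\,.
\end{equation}
For real $w$ we have $\lvert\Delta\rvert^2=1+e^{2\pi\tilde\mu}$ and $\lvert\Gamma(\frac12+i\tilde\mu)\rvert^2=\pi/\cosh\pi\tilde\mu$.
So $\Theta$ is exactly real there, and it extends to the full disc by reflection.

On the lower semicircle $\lvert\tilde\mu\rvert$ is of order $1/\lambda$.
Stirling's formula and~\eqref{eq:Deltawkb} give $\Theta=\Theta_0(w)/\lambda+\cO(\lambda)$, with $\Theta_0$ independent of $\lambda$.
By reflection and the maximum principle this holds in the whole disc, with $\Theta_0$ holomorphic inside.
The same computation at a fixed real $\delta\ne0$ identifies
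\begin{equation}
	\frac{\Theta_0}{\lambda}=\frac{\pi a}{\lambda}+\mu\ln\lvert\lambda\mu\rvert-\mu\,.
\end{equation}
For real $w$ we thus have
\begin{equation}
	\Phi_-=\Theta-\Lambda(\tilde\mu)\,,\qquad \pi\cN=\frac{\Theta_0}{\lambda}-\Lambda(\mu)\,,
\end{equation}
where $\Lambda(\mu)=\Im\ln\Gamma(\frac12+i\mu)+\mu\ln\lambda+\arctan e^{\pi\mu}$.
In particular $\cN$ is smooth.

Let $L=-\ln(\lambda+\lvert\delta\rvert)$.
The digamma function obeys $\Re\psi(\frac12+i\mu)=\ln(1+\lvert\mu\rvert)+\cO(1)$, so $\Lambda'=-L+\cO(1)$.
Also $\Lambda''=\cO(1)$.
For $\lvert\delta\rvert\le r/2$, and with derivatives taken in $w$, it follows that
\begin{gather}
	\lambda\cN'=\frac{b'}{\pi^2}\,L+\cO(1)\,,\qquad \cN''=\cO(\lambda^{-2})\,,\label{eq:Nprime}\\
	\Phi_--\pi\cN=\cO(\lambda L)\,,\qquad \partial_w\Phi_--\pi\cN'=\cO(1)\,.
\end{gather}
On a smaller interval, which fixes $\eta$, the quantity $\lambda\cN'$ is positive and comparable to $L$.
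Since $L$ varies by $\cO(1)$ over distances of order $\lambda$, the solution of $\Phi_-=n\pi$ is $w_n=\hat w+\cO(\lambda^2)$.
Consequently
\begin{equation}
	\sigma_n=e^{b(\hat w)/\lambda}\left(1+\cO(\lambda)\right),\qquad \rho_n=\lambda\cN'(\hat w)\left(1+\cO(\lambda)\right),
\end{equation}
and~\eqref{eq:reduced} gives~\eqref{eq:top}.

Finally, $\cN(\frac14)=\epsilon_c/\lambda-\frac14$.
If $n=\epsilon_c/\lambda+\cO(1)$, then~\eqref{eq:Nprime} implies $\hat w-\frac14=\cO(\lambda/\ln(1/\lambda))$ and $\lambda\cN'(\hat w)=\ln(1/\lambda)/(2\pi)+\cO(1)$.
This proves~\eqref{eq:dip}.

\section{Tilted Potentials}
\label{app:tilt}

Parity is not essential for~\eqref{eq:unnormalized}.
After a shift of $x$ and $E$, any real confining quartic potential has the form
\begin{equation}
	V(x)=\lambda x^4+m^2x^2+2\sqrt\lambda\,\beta x\,.
\end{equation}
Sibuya's solutions $y_{-1},\ldots,y_3$ then obey~\eqref{eq:sibuya} with $\theta$ replaced by $\theta+\beta\ln x$.
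The logarithm is continued from the positive axis to the sector in question.
Equations~\eqref{eq:stokes} and~\eqref{eq:imy} are unchanged, with $\sigma=is_0$ real for real $E$.
At an eigenvalue we still have $s_1s_2=-1$, and $y_0=-s_1y_3$.

Write the tails of the normalized eigenfunctions, for $x\to\pm\infty$, as
\begin{equation}
	\psi_n(x)\sim c_n^\pm\,\lambda^{-1/4}\lvert x\rvert^{-1\mp\beta}e^{-\lvert\theta(x)\rvert}\,,
\end{equation}
and now set $\tau_n=c_n^-/c_n^+$.
Comparing with $y_3$ on the negative axis gives $s_1(E_n)=e^{-i\pi\beta}\tau_n$.
The phase is the same for all levels, so the cancellations in $G$ take place as before.
The factors $x^{\pm\beta}$ drop out of each product together with the exponentials.
Hence~\eqref{eq:Gasym}--\eqref{eq:unnormalized} remain valid, with a nonzero denominator, and for all $n\ne k$
\begin{equation}
	\amp[k]{n}=\frac{2\pi}{\sqrt\lambda}\;\frac{c_n^+c_k^--c_n^-c_k^+}{\tau_k\sigma_k-\tau_n\sigma_n}\,.
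\end{equation}

\end{document}
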